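\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{mathrsfs}
\usepackage{fullpage}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\s}{\mathscr{S}}
\newcommand{\td}[1]{\widetilde{#1}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\title{The Orlik-Solomon model as a retract of Deligne's model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of C. Dupont's theorem that the Orlik-Solomon model computes the weight-graded cohomology of the complement of a hypersurface arrangement in a smooth projective variety, together with its Hodge structures, its product and its functoriality. The main point is that the pull-back to any normal crossing resolution has an explicit left inverse, made of Gysin morphisms. No mixed Hodge theory is needed beyond P. Deligne's construction for a normal crossing divisor.
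\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a smooth projective complex variety and let $L_1,\ldots,L_l$ be smooth hypersurfaces in $X$. Their union $L$ is called a \emph{hypersurface arrangement} if every point of $X$ is the centre of a holomorphic chart in which the $L_i$ passing through it are hyperplanes. Simple normal crossing divisors are of this kind, and so is the union of the diagonals in a power of a curve.

The connected components of the intersections of the $L_i$, including $X$ itself, are the \emph{strata} of $L$. Those of codimension $k$ form a set $\s_k(L)$. Each stratum $S$ carries a vector space $A_S(L)$, the top degree part of the Orlik-Solomon algebra of the hypersurfaces containing $S$. The \emph{Orlik-Solomon model} is the direct sum $M^\bullet(X,L)$ of the Hodge structures
\begin{equation}\label{eqM}
M^n_q(X,L)=\bigoplus_{S\in\s_{q-n}(L)}H^{2n-q}(S)(n-q)\otimes A_S(L),
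\end{equation}
where $n$ is the degree and $q$ is the weight. Our purpose is to give a simple proof of the following result of C. Dupont \cite[Theorems 1.2 and 4.8]{dupont}. The precise statement is Theorem \ref{main}.

\begin{thm}[Dupont]\label{intromain}
Let $L$ be a hypersurface arrangement in a smooth projective complex variety $X$.
\begin{enumerate}
\item Cup-products and Gysin morphisms make $M^\bullet(X,L)$ a graded-commutative differential graded algebra in split mixed Hodge structures, which depends functorially on $(X,L)$.
\item There are multiplicative and functorial isomorphisms of Hodge structures
$$\gr^W_qH^n(X\setminus L)\cong H^n(M^\bullet_q(X,L)).$$
\end{enumerate}
\end{thm}

The model is the $E_2$ page of the Leray spectral sequence of $X\setminus L\hookrightarrow X$. The difficulty is to show that this spectral sequence degenerates at $E_3$, that it produces the weight filtration, and that the Hodge structures match. The proofs known to us do this by putting weights on a whole spectral sequence, in one of three ways.
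\begin{enumerate}
\item Dupont \cite{dupont} introduces a complex of logarithmic forms along $L$. He computes its cohomology and its weight-graded pieces by deletion and restriction, and shows that it underlies a mixed Hodge complex. He then compares the result with Deligne's mixed Hodge structure by resolution of singularities.
\item C. Bibby \cite{bibby}, following B. Totaro \cite{totaro}, takes as an input the compatibility of the Leray spectral sequence with weights; see also \cite{bibbyramsey}. The deduction is brief, but the input is deep. It comes from M. Saito's mixed Hodge modules, as explained in \cite[\S 3.1]{dupontpurity}; see \cite{arapura} for another construction. A. Weber \cite{weber} uses instead the weights of $\ell$-adic sheaves over finite fields.
\item E. Looijenga \cite{looijenga} starts from a resolution indexed by the strata. Later work in this direction \cite{petersen,chenluwu,zakharov} lifts such resolutions to mixed Hodge modules, complexes or diagrams, and covers much more general arrangements. Products then require a further construction.
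\end{enumerate}

\subsection{The retraction}

We treat the Leray spectral sequence of $(X,L)$ as a purely topological object. Let $\pi:Y\to X$ be any resolution that turns $L$ into a simple normal crossing divisor $D$ without changing the complement. For each component of $D$, choose one of the $L_i$ that contains its image. Pushing classes forward according to this choice gives a morphism of complexes $\rho:M^\bullet(Y,D)\to M^\bullet(X,L)$, and we prove that
\begin{equation}\label{introretract}
\rho\circ M^\bullet(\pi)=\id.
\end{equation}
This needs no knowledge of the geometry of $\pi$. It is forced by the injectivity of the differential on $H^0(S)\otimes A_S(L)$ for $S\neq X$. The degeneration, the weight filtration and the Hodge structures are then all inherited from $(Y,D)$.

Besides standard algebraic topology, we use three classical results, all of which are also used in \cite{dupont}. They are the Brieskorn-Orlik-Solomon theorem, Hironaka's resolution of singularities, and Deligne's construction for a normal crossing divisor. The last two are already needed to define $\gr^W_qH^n(X\setminus L)$. We construct no logarithmic complex and no mixed Hodge complex, and we use neither weights on sheaves nor wonderful compactifications.

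\subsection{Related ideas}

The description of the $E_2$ page in \S\ref{secE2} is due to Totaro \cite{totaro} for configuration spaces and to Bibby \cite[Lemma 3.1]{bibby} in general. Computing $d_2$ by the Leibniz rule is also their method; we add supports so that it applies to all classes on all strata.

Comparison with a normal crossing model is the strategy of I. Kriz \cite{kriz} for configuration spaces, and of C. Bibby, G. Denham and E. M. Feichtner \cite{bdf} for matroids. Both rely on explicit blow-ups. In \cite[\S 5]{dupont}, the fact that $M^\bullet(\pi)$ is a quasi-isomorphism is deduced from Theorem \ref{intromain}, whereas we argue in the opposite direction.

The choice that defines $\rho$ is the usual one for mapping a dual complex to another, and $\rho$ is in the spirit of the functoriality of weight complexes for proper maps \cite{gilletsoule}. The identity (\ref{introretract}) is an analogue of the algebraic form of Sperner's lemma: subdivision followed by simplicial approximation is the identity on chains. We have not found (\ref{introretract}), or this use of it, in the literature.

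\subsection{Outline of this article}

In \S\ref{secmodel} we write down the operations on the model. In \S\ref{secleray} we identify them with the operations on the Leray spectral sequence. In \S\ref{secmain} we construct the retraction and prove the theorem.

\subsection{Conventions and notations}

\begin{enumerate}
\item \textit{(Coefficients)} Cohomology, vector spaces and Hodge structures are over $\Q$. A mixed Hodge structure is \emph{split} if it is a direct sum of pure ones. We often omit Tate twists. For $C\subset X$ closed, $\Q_C$ is the constant sheaf on $C$ extended by zero.
\item \textit{(Pairs)} Varieties are connected. After passing to components, the $L_i$ are connected and distinct. We put $L_I=\bigcap_{i\in I}L_i$. A \emph{morphism of pairs} $\varphi:(X,L)\to(X',L')$ is a holomorphic map with $\varphi^{-1}(L')\subset L$. If $\varphi(S)\subset S'$, we write $\varphi_{S,S'}:S\to S'$ for the induced map.
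\item \textit{(Gysin morphisms)} A map $g:T\to S$ of smooth projective varieties induces, by Poincar\'e duality, a morphism of Hodge structures $g_*:H^p(T)\to H^{p+2c}(S)(c)$, where $c=\dim S-\dim T$. These morphisms are compatible with composition and have the following standard properties.
\begin{itemize}
\item[(G1)] We have $g_*g^*x=x\cdot g_*(1)$. Thus $g_*g^*$ is multiplication by $\deg g$ if $c=0$, and is zero if $c<0$.
\item[(G2)] If $g$ is a closed immersion then $g_*(1)\neq0$, since $T$ has positive degree in a projective embedding of $S$.
\item[(G3)] Let $g$ be a closed immersion, $V$ an open neighbourhood of $T$ in $S$, and $\tau\in H^{2c}_T(V)$ the Thom class. If $\td{x}\in H^p(V)$ extends $x\in H^p(T)$, then $g_*x$ is the image of $\td{x}\,\tau$ under $H^{p+2c}_T(V)\cong H^{p+2c}_T(S)\to H^{p+2c}(S)$.
\end{itemize}
\end{enumerate}

\section{The Orlik-Solomon model}\label{secmodel}

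This section recalls the objects that appear in the theorem. For hyperplane arrangements we refer to \cite{orlikterao}.

\subsection{The local Orlik-Solomon algebras}

Let $z\in X$. Consider the exterior algebra with one generator $e_i$ of degree $1$ for each $L_i$ through $z$. For $I=\{i_1<\cdots<i_k\}$ write $e_I=e_{i_1}\cdots e_{i_k}$. Let $\delta$ be the graded derivation with $\delta(e_i)=1$, so that
$$\delta(e_I)=\sum_{s=1}^k(-1)^{s-1}e_{I\setminus i_s}.$$
Call $I$ \emph{dependent} at $z$ if $L_I$ has codimension less than $|I|$ at $z$. The \emph{Orlik-Solomon algebra} $A_\bullet(z)$ is the quotient by the ideal generated by the $\delta(e_I)$ with $I$ dependent. The derivation $\delta$ descends to $A_\bullet(z)$. If $I$ is dependent and $i\in I$, then $e_I=e_i\,\delta(e_I)=0$ in $A_\bullet(z)$.

For $S\in\s_k(L)$, perform the same construction at a point of $S$ using only the $L_i$ that contain $S$, and let $A_S=A_S(L)$ be the part of degree $k$. It does not depend on the point, because $S$ is connected. It is spanned by the $e_I$ such that $|I|=k$ and $S$ is a component of $L_I$; we call such an $I$ a \emph{basis} of $S$. The natural maps give a decomposition \cite[\S 3.1]{orlikterao}
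\begin{equation}\label{eqdec}
A_k(z)=\bigoplus_{S\in\s_k(L),\ z\in S}A_S.
\end{equation}

The derivation has components $\delta_{S'}:A_S\to A_{S'}$ for $S\subset S'\in\s_{k-1}(L)$. For $S'\in\s_{k'}(L)$, the product has components $A_S\otimes A_{S'}\to A_T$, written $(aa')_T$, where $T$ is a component of $S\cap S'$ of codimension $k+k'$. The formulas on monomials show that these maps do not depend on $z$, and that all other components vanish.

\begin{lem}\label{leminj}
If $S\neq X$, then $\delta:A_S\to\bigoplus_{S'}A_{S'}$ is injective.
\end{lem}

\begin{proof}
Let $k$ be the codimension of $S$, let $a\in A_S$, and choose $L_i\supset S$. Any $k+1$ hypersurfaces containing $S$ are dependent along $S$, so $e_ia=0$. Applying $\delta$ gives $a=e_i\,\delta(a)$.
\end{proof}

\subsection{The Brieskorn-Orlik-Solomon theorem}

Let $j:X\setminus L\hookrightarrow X$ be the inclusion and put $R^k=R^kj_*\Q$. If $f_i$ is a local equation of $L_i$, the class of $\frac{1}{2\pi\sqrt{-1}}\frac{df_i}{f_i}$ is a local section of $R^1$. It does not depend on $f_i$, since units have local logarithms. We thus get a global section of $R^1$ supported on $L_i$, again denoted by $e_i$.

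The complement of a central hyperplane arrangement is homotopy equivalent to its intersection with any ball around the origin. The theorem of Brieskorn and Orlik-Solomon \cite[Theorem 5.90]{orlikterao} can therefore be stated as follows.

\begin{thm}[Brieskorn-Orlik-Solomon]\label{bos}
For every $z\in X$, the germs of the sections $e_i$ define an isomorphism of graded algebras from $A_\bullet(z)$ to the stalk $R^\bullet_z$.
\end{thm}

Let $\varphi:(X,L)\to(X',L')$ be a morphism of pairs, and write $\varphi^*L'_h=\sum_im_{ih}L_i$ as divisors. On stalks, the pull-back is the morphism of algebras
\begin{equation}\label{eqstalk}
A_\bullet(\varphi(z))\to A_\bullet(z),\qquad e'_h\mapsto\sum_{i\,:\,z\in L_i}m_{ih}\,e_i.
\end{equation}
For strata $S$ and $S'$ of the same codimension with $\varphi(S)\subset S'$, let $A_{S,S'}(\varphi):A_{S'}(L')\to A_S(L)$ be the component of (\ref{eqstalk}) at a point $z\in S$. The proof of Proposition \ref{propE2} will show that it is independent of $z$.

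\subsection{The operations on the model}

We use the indices $p=2n-q$ and $k=q-n$, so that $n=p+k$ and $q=p+2k$. Then $M^n_q(X,L)$ is spanned by the $x\otimes a$ with $S\in\s_k(L)$, $x\in H^p(S)$ and $a\in A_S$. The product, the differential and the pull-back of \cite[\S 4.4]{dupont} are
\begin{align}
(x\otimes a)(x'\otimes a')&=(-1)^{kp'}\sum_T x_{|T}\,x'_{|T}\otimes(aa')_T,\label{eqprod}\\
d(x\otimes a)&=(-1)^p\sum_{S'}(\iota_{S,S'})_*x\otimes\delta_{S'}(a),\label{eqdiff}\\
M^\bullet(\varphi)(x'\otimes a')&=\sum_S\varphi_{S,S'}^*x'\otimes A_{S,S'}(\varphi)(a').\label{eqpull}
\end{align}
In (\ref{eqprod}), $x'\otimes a'\in H^{p'}(S')\otimes A_{S'}$ with $S'\in\s_{k'}(L)$, and $T$ runs over the components of $S\cap S'$ of codimension $k+k'$. In (\ref{eqdiff}), the sum is over the inclusions $\iota_{S,S'}:S\hookrightarrow S'$ with $S'\in\s_{k-1}(L)$. In (\ref{eqpull}), $x'\otimes a'$ belongs to the summand of a stratum $S'\in\s_k(L')$, and the sum is over the $S\in\s_k(L)$ with $\varphi(S)\subset S'$.

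With the twists of (\ref{eqM}), all three operations are morphisms of Hodge structures. We need not check the identities that they satisfy, such as the Leibniz rule, since these follow from the next section.

\section{The Leray spectral sequence}\label{secleray}

For a closed subset $Z$ of an open subset $V\subset X$, there is a Leray spectral sequence with supports
$$E_2^{p,k}(V;Z)=H^p_Z(V,R^k)\ \Longrightarrow\ H^{p+k}_{Z\setminus L}(V\setminus L).$$
We write $E_r(X,L)$ when $Z=V=X$. We use two general properties, for which $X$ need not be compact; see \cite[\S IV.6]{bredon}.
\begin{itemize}
\item The spectral sequence is natural for morphisms of pairs $\varphi$ such that $\varphi^{-1}(Z')\subset Z$. This includes shrinking $V$ and enlarging $Z$.
\item There are products $E_r(V;Z)\otimes E_r(V;Z')\to E_r(V;Z\cap Z')$ for which $d_r$ satisfies the Leibniz rule. On $E_2^{p,k}\otimes E_2^{p',k'}$ the product is $(-1)^{kp'}$ times the cup-product with coefficients in $R^\bullet$. On $E_\infty$ it is induced by the cup-product of the abutment.
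\end{itemize}

\subsection{The second page}\label{secE2}

\begin{prop}\label{propE2}
There are isomorphisms $E_2^{p,k}(X,L)\cong M^{p+k}_{p+2k}(X,L)$ under which the product is (\ref{eqprod}) and the pull-back is (\ref{eqpull}).
\end{prop}

\begin{proof}
Let $I$ be a basis of $S\in\s_k(L)$. The section $e_I$ of $R^k$ is supported on $L_I$, in which $S$ is open and closed. Keeping only its part along $S$, we get a morphism $\Q_S\to R^k$. By Theorem \ref{bos} and (\ref{eqdec}), applied on each stalk, these morphisms respect the relations of $A_S$ and add up to an isomorphism
\begin{equation}\label{eqsheaf}
\bigoplus_{S\in\s_k(L)}\Q_S\otimes A_S\ \cong\ R^k.
\end{equation}
Taking $H^p$ gives the first claim. The product of $R^\bullet$ is that of $A_\bullet(z)$ on each stalk, which gives (\ref{eqprod}).

The pull-back is induced by the morphism of sheaves $\varphi^{-1}R'^k\to R^k$ whose stalks are (\ref{eqstalk}). Its components have the form $\Q_C\otimes A_{S'}\to\Q_S\otimes A_S$ with $C=\varphi^{-1}(S')$. Such a morphism is a locally constant function $S\to\mathrm{Hom}(A_{S'},A_S)$ that vanishes outside $C$. As $S$ is connected, this function is constant, and it is zero unless $S\subset C$. This gives (\ref{eqpull}).
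\end{proof}

\subsection{The differential}

\begin{prop}\label{propd2}
There is a constant $\varepsilon\in\Q^\times$, independent of $(X,L)$, such that $d_2=\varepsilon d$ under the isomorphisms of Proposition \ref{propE2}.
\end{prop}

\begin{proof}
\textit{First step: the generators.} For the pair $(\C,\{0\})$, the page $E_2(\C;\{0\})$ has a basis formed by the section $e$ in bidegree $(0,1)$ and the Thom class $\tau$ in bidegree $(2,0)$. The abutment is zero, so $d_2e=\varepsilon\tau$ with $\varepsilon\neq0$.

Now view $e_i$ in $E_2^{0,1}(X;L_i)$. Then $d_2e_i$ is a multiple of the Thom class $\tau_i$, which spans $H^2_{L_i}(X)$. The multiple can be read near one point of $L_i$. There, a local equation of $L_i$ is a morphism of pairs to $(\C,\{0\})$ that pulls $e$ and $\tau$ back to $e_i$ and $\tau_i$. Hence $d_2e_i=\varepsilon\tau_i$.

\textit{Second step: the Leibniz rule.} Let $I=\{i_1<\cdots<i_k\}$ be a basis of $S$ and let $x\in H^p(S)$. Let $S_s$ be the component of $L_{I\setminus i_s}$ that contains $S$. Choose a tubular neighbourhood $V$ of $S$ so small that $V\cap L_I=S$ and $V\cap L_{I\setminus i_s}=V\cap S_s$ for all $s$. Extend $x$ to a class $\td{x}\in H^p(V)=E_2^{p,0}(V;V)$. Excision and forgetting supports give a map
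\begin{equation}\label{eqexc}
E_2(V;S)\cong E_2(X;S)\to E_2(X,L)
\end{equation}
that commutes with $d_2$ and sends $\td{x}\,e_{i_1}\cdots e_{i_k}$ to $x\otimes e_I$. We have $d_2\td{x}=0$ for degree reasons, so in $E_2(V;S)$
$$d_2(\td{x}\,e_{i_1}\cdots e_{i_k})=\varepsilon(-1)^p\sum_{s=1}^k(-1)^{s-1}\,\td{x}\,\tau_{i_s}\,e_{I\setminus i_s}.$$
Under (\ref{eqsheaf}), the product $\td{x}\,\tau_{i_s}\,e_{I\setminus i_s}$ is $(\td{x}\,\tau_{i_s})_{|V\cap S_s}\otimes e_{I\setminus i_s}$. Since $L_{i_s}$ meets $V\cap S_s$ transversally along $S$, the class $\tau_{i_s}$ restricts to the Thom class of $S$ in $V\cap S_s$. By (G3), the map (\ref{eqexc}) sends this product to $(\iota_{S,S_s})_*x\otimes e_{I\setminus i_s}$. Summing over $s$ gives $d_2(x\otimes e_I)=\varepsilon\,d(x\otimes e_I)$.
\end{proof}

The two propositions show that $M^\bullet(X,L)$ is a graded-commutative differential graded algebra, functorial in $(X,L)$. Its cohomology algebra is functorially identified with $E_3(X,L)$.

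\section{Resolutions and the main theorem}\label{secmain}

By Hironaka's theorem \cite{hironaka}, there are a smooth projective variety $Y$ and a morphism $\pi:Y\to X$ such that $\pi$ is an isomorphism over $U=X\setminus L$ and $D=\pi^{-1}(L)$ is a simple normal crossing divisor. We fix such a morphism of pairs $\pi:(Y,D)\to(X,L)$ and identify $Y\setminus D$ with $U$. Let $D_1,\ldots,D_m$ be the components of $D$. Every stratum $T$ of $D$ has a unique basis $J$, and $A_T(D)=\Q\,e_J$.

\subsection{The push-forward}

Each $D_b$ is irreducible, so we may choose an index $\lambda(b)$ such that
$$\pi(D_b)\subset L_{\lambda(b)}.$$
Let $T\in\s_k(D)$ have basis $J=\{b_1<\cdots<b_k\}$. The connected set $\pi(T)$ lies in a single component of $L_{\lambda(J)}$. This is a stratum of codimension at most $k$, which we denote by $\lambda(T)$. Put
$$w_T=e_{\lambda(b_1)}\cdots e_{\lambda(b_k)},$$
computed in $A_k(z)$ for any $z\in\pi(T)$. If $\lambda(T)$ has codimension $k$, then $w_T\in A_{\lambda(T)}$. Otherwise the indices are repeated or dependent, and $w_T=0$. We define
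$$\rho:M^\bullet(Y,D)\to M^\bullet(X,L),\qquad\rho(y\otimes e_J)=(\pi_{T,\lambda(T)})_*y\otimes w_T\quad\text{for }y\in H^p(T).$$
This vanishes unless $T$ and $\lambda(T)$ have the same dimension, so $\rho$ preserves the indices $p$ and $k$.

\begin{lem}\label{lemchain}
The map $\rho$ commutes with the differentials.
\end{lem}

\begin{proof}
Fix $T$, $J$, $y$ and $z\in\pi(T)$ as above. The sum of the $A_S$ over all strata $S\supset\pi(T)$ is a subspace of $A_\bullet(z)$ that is stable under $\delta$. Define a linear map $\gamma$ from this subspace to $M^\bullet(X,L)$ by $\gamma(a)=(\pi_{T,S})_*y\otimes a$ for $a\in A_S$. Gysin morphisms are compatible with composition and have even degree, so $d\gamma=(-1)^p\gamma\delta$. Let $T_s\supset T$ be the stratum with basis $J\setminus b_s$. Using compatibility with composition once more, we get
$$\rho\,d(y\otimes e_J)=(-1)^p\sum_{s=1}^k(-1)^{s-1}\gamma(w_{T_s})=(-1)^p\gamma(\delta w_T)=d\,\gamma(w_T)=d\,\rho(y\otimes e_J).\qedhere$$
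\end{proof}

\begin{prop}\label{propretract}
The composite $\theta=\rho\circ M^\bullet(\pi)$ is the identity of $M^\bullet(X,L)$.
\end{prop}

\begin{proof}
\textit{First step: $\theta$ acts only on the factors $A_S$.} Let $S\in\s_k(L)$, $x\in H^p(S)$ and $a\in A_S$. By (\ref{eqpull}) there are linear forms $c_T$ on $A_S$ such that
$$\theta(x\otimes a)=\sum_T(\pi_{T,\lambda(T)})_*\pi_{T,S}^*x\otimes c_T(a)\,w_T,$$
where $T$ runs over the strata in $\s_k(D)$ with $\pi(T)\subset S$ and $\lambda(T)\in\s_k(L)$.

If $\lambda(T)=S$, the first factor is $\deg(\pi_{T,S})\,x$ by (G1). If $\lambda(T)\neq S$, let $P$ be the component of $S\cap\lambda(T)$ that contains $\pi(T)$. It is a stratum, and $\dim P<\dim S=\dim T$. The first factor is then the Gysin image of $(\pi_{T,P})_*\pi_{T,P}^*(x_{|P})$, which is zero by (G1). Hence
$$\theta(x\otimes a)=x\otimes\theta_S(a)$$
for an endomorphism $\theta_S$ of $A_S$ that depends neither on $x$ nor on $p$.

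\textit{Second step: $\theta_S=\id$.} We argue by induction on the codimension $k$ of $S$. For $k=0$ the claim holds because $\pi$ has degree $1$. Let $k\geq1$ and consider $1\otimes a\in H^0(S)\otimes A_S$. The map $\theta$ commutes with $d$, by \S\ref{secleray} and Lemma \ref{lemchain}. It fixes $d(1\otimes a)$ by the induction hypothesis. Therefore
$$0=d\big(1\otimes(\theta_S(a)-a)\big)=\sum_{S'}(\iota_{S,S'})_*(1)\otimes\delta_{S'}(\theta_S(a)-a).$$
The terms lie in different summands, and each $(\iota_{S,S'})_*(1)$ is non-zero by (G2). Thus $\delta(\theta_S(a)-a)=0$, and $\theta_S(a)=a$ by Lemma \ref{leminj}.
\end{proof}

\begin{ex}
Let $L_1,L_2,L_3$ be three lines through a point of $\PP^2$, and let $\pi$ be the blow-up of that point. Call $D_0$ the exceptional curve and $D_i$ the strict transform of $L_i$, and choose $\lambda(0)=1$. The pull-back of $e_2e_3$ is $(e_2+e_0)(e_3+e_0)=e_2e_0+e_0e_3$, because $D_2$ and $D_3$ are disjoint. Its image under $\rho$ is $e_2e_1+e_1e_3$, which equals $e_2e_3$ by the relation $\delta(e_1e_2e_3)=0$.
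\end{ex}

\subsection{The main theorem}

The mixed Hodge structure on $H^\bullet(U)$ is defined by means of the pair $(Y,D)$. We need the following part of its construction \cite[3.1.8--3.1.9 and 3.2.4--3.2.13]{deligne}.

\begin{thm}[Deligne]\label{thmdeligne}
Let $D$ be a simple normal crossing divisor in a smooth projective variety $Y$, with complement $U$. The spectral sequence $E_r(Y,D)$ has $d_r=0$ for $r\geq3$. The filtration on its abutment is the weight filtration, indexed so that
$$E_3^{p,k}(Y,D)=\gr^W_{p+2k}H^{p+k}(U).$$
The Hodge structure on this space is the one it inherits as a subquotient of $\bigoplus_{T\in\s_k(D)}H^p(T)(-k)\otimes A_T(D)$.
\end{thm}

\begin{thm}\label{main}
Let $L$ be a hypersurface arrangement in a smooth projective complex variety $X$.
\begin{enumerate}
\item With the product (\ref{eqprod}) and the differential (\ref{eqdiff}), $M^\bullet(X,L)$ is a graded-commutative differential graded algebra in split mixed Hodge structures. Formula (\ref{eqpull}) makes it a contravariant functor for morphisms of pairs.
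\item There are isomorphisms of Hodge structures $H^n(M^\bullet_q(X,L))\cong\gr^W_qH^n(X\setminus L)$. They are compatible with products and with all morphisms of pairs.
\end{enumerate}
\end{thm}

\begin{proof}
(1) This follows from Propositions \ref{propE2} and \ref{propd2}, since the three operations are morphisms of Hodge structures.

(2) By Lemma \ref{lemchain} and Proposition \ref{propretract}, the map $\pi^*:E_3(X,L)\to E_3(Y,D)$ is injective. Suppose that $\pi^*$ is injective on $E_r$ for some $r\geq3$. Since $d_r$ vanishes on $E_r(Y,D)$, it vanishes on $E_r(X,L)$. Then $E_{r+1}=E_r$ on both sides, and $\pi^*$ is injective on $E_{r+1}$. By induction we get an injection
$$\pi^*:E_3(X,L)=E_\infty(X,L)\hookrightarrow E_\infty(Y,D)=E_3(Y,D).$$
Both sides have total dimension $\dim H^\bullet(U)$, so this map is bijective.

The identity of $H^\bullet(U)$ thus sends the Leray filtration of $(X,L)$ into that of $(Y,D)$, and is bijective on graded pieces. These two finite filtrations are therefore equal. By Theorem \ref{thmdeligne}, the Leray filtration of $(X,L)$ is the weight filtration. For $n=p+k$ and $q=p+2k$ we obtain
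\begin{equation}\label{eqfinal}
H^n(M^\bullet_q(X,L))=E_3^{p,k}(X,L)=E_\infty^{p,k}(X,L)=\gr^W_qH^n(U).
\end{equation}
These identifications come from the Leray spectral sequence of $(X,L)$ alone. Hence they are independent of $\pi$ and $\lambda$, multiplicative and functorial.

Finally, (\ref{eqfinal}) factors as
$$H^n(M^\bullet_q(X,L))\xrightarrow{\ \pi^*\ }H^n(M^\bullet_q(Y,D))=\gr^W_qH^n(U).$$
The arrow is a morphism of Hodge structures by (\ref{eqpull}), and the equality is one by Theorem \ref{thmdeligne}. So (\ref{eqfinal}) is a bijective morphism of pure Hodge structures of weight $q$, hence an isomorphism.
\end{proof}

\begin{rem}
The proof also shows that, for every resolution $\pi$, the map $M^\bullet(\pi)$ is an injective quasi-isomorphism of differential graded algebras whose image is a direct summand as a complex. The retraction $\rho$ depends on $\lambda$ and need not respect products.
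\end{rem}

\end{document}
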